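\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ent}{\mathbf{Ent}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}[remark]{Example}

\begin{document}
\title{An elementary approach to isoperimetry\\ between exponential and Gaussian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the dimension free isoperimetric inequality of
Barthe, Cattiaux and Roberto for products of measures $e^{-\Phi(|x|)}dx/Z$,
with $\Phi$ convex and $\sqrt\Phi$ concave. It uses only calculus on the
line and an induction on the dimension, and it yields an explicit constant
which does not depend on $\Phi$.
\end{abstract}

\section{Introduction}

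This note gives an elementary proof of an isoperimetric inequality for
product measures. Let $\nu$ be an absolutely continuous probability measure
on the Euclidean space $\R^n$. For a Borel set $A$ write
$A_h=\{x;\ d(x,A)\le h\}$. The boundary measure of $A$ and the isoperimetric
profile of $\nu$ are
$$
\nu_s(\partial A)=\liminf_{h\to0^+}\frac{\nu(A_h\setminus A)}{h},
\qquad
I_\nu(t)=\inf\big\{\nu_s(\partial A);\ \nu(A)=t\big\}.
$$
Given a measure $\mu$ on the line, the question is whether
$I_{\mu^\infty}:=\inf_{n\ge1}I_{\mu^n}$ is comparable to $I_\mu$.

For the Gaussian measure the two profiles are equal, by the theorem of
Sudakov--Tsirel'son \cite{ST} and Borell \cite{Bor}. For the symmetric
exponential measure they are comparable, by a theorem of Bobkov and Houdr\'e
\cite{BH}. Barthe, Cattiaux and Roberto filled the gap between these two
cases, first for the potentials $|x|^p$, $1\le p\le 2$ \cite{BCR06}, and then
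\cite{BCR07} for the probability measures
$d\mu_\Phi(x)=Z_\Phi^{-1}e^{-\Phi(|x|)}dx$, where
\begin{equation}\label{eq:H}
\Phi:\R^+\to\R^+ \mbox{ is increasing and convex},\quad \Phi(0)=0,\quad
\sqrt\Phi \mbox{ is concave}.
\end{equation}
Let $\Phi'$ be the right derivative, and set $L_\Phi(0)=L_\Phi(1)=0$ and
$$
L_\Phi(t)=\min(t,1-t)\,\Phi'\circ\Phi^{-1}\Big(\log\frac1{\min(t,1-t)}\Big),
\qquad 0<t<1.
$$
The main theorem of \cite{BCR07} states that if moreover $\Phi$ is
$\mathcal C^2$ on $[\Phi^{-1}(1),+\infty)$, then
$I_{\mu_\Phi^\infty}\ge K L_\Phi$ for some $K>0$. In Theorem~\ref{th:main}
we obtain this with $K=1/480$, assuming only \eqref{eq:H}.

The proof in \cite{BCR07}, surveyed in \cite{Rob}, starts from a Hardy type
criterion for Beckner type inequalities. These are tensorized, converted into
super-Poincar\'e inequalities by means of capacities, and finally turned into
isoperimetric bounds by the semigroup gradient estimates of Bakry and Ledoux
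\cite{BaL}. A comparison theorem takes care of non-smooth potentials.
E.~Milman \cite{M09} gave another proof and an extension, again with
capacities and semigroups. One can also start from dimension free
concentration and use Milman's theorem \cite{M10} that concentration implies
isoperimetry under non-negative curvature. That theorem is proved with the
regularity theory of isoperimetric minimizers, or with semigroups \cite{L11}.
The recent passage from logarithmic Sobolev to isoperimetric inequalities of
Yu \cite{Yu1} relies on minimizers as well. All these arguments tensorize a
property weaker than isoperimetry, and then use the curvature of the product
space to recover boundary measures.

We avoid this last step by tensorizing an inequality which already controls
boundary measures, namely
\begin{equation}\label{eq:bob}
U\Big(\int f\,d\nu\Big)\le\int\sqrt{U(f)^2+C^2|\nabla f|^2}\,d\nu .
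\end{equation}
This form and its tensorization are due to Bobkov \cite{Bob}, with $U$ the
Gaussian profile, and to Bobkov and Houdr\'e \cite{BH}, with $U$ a multiple
of $u(1-u)$. In both cases $U$ is comparable to the profile that one wants to
establish. Our point is that it need not be. For every $\Phi$ we take
$$
U(u)=u\log\frac1u,\qquad\mbox{so that}\qquad
U\Big(\int f\,d\nu\Big)-\int U(f)\,d\nu=\ent_\nu(f)
$$
is the usual entropy, and we require \eqref{eq:bob} \emph{only for functions
with values in $[e^{-\lambda},1]$}. This constraint survives the integration
of a variable, so it does not affect tensorization. The potential then enters
through a single number, $C=30\,\Phi^{-1}(\lambda)$, and a set of measure
$t\le1/2$ is handled by choosing $e^{-\lambda}=t^2$.

The inequality on the line is proved in Section~\ref{S2}, with tools that are
familiar. Bounding an entropy by the co-area formula and Markov's inequality
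goes back to Ledoux \cite{L88}, see also Kolesnikov \cite{Ko}, and Young
functions centered at a median are used in \cite{BH}. Bobkov and Ledoux
\cite{BoL} obtained an entropy inequality for the exponential measure by a
different restriction, on the derivative of $\log f$. The two sides of
\eqref{eq:bob} are also compared in \cite{Yu2}, for $U$ the exact profile and
$f$ close to a constant, in order to identify exact minimizers.
Section~\ref{S3} contains the tensorization and Section~\ref{S4} the
conclusion. None of the results quoted above is assumed.

\section{A Bobkov type inequality on the line}\label{S2}

In this section we prove \eqref{eq:bob} in dimension one. From now on $\Phi$
satisfies \eqref{eq:H}, $\mu=\mu_\Phi$, and $\varphi$ is the density of $\mu$.
Put $J(s)=s/\Phi^{-1}(s)$ for $s>0$. Then
\begin{equation}\label{eq:J}
J \mbox{ is non-decreasing},\quad
\frac{J(s)}{\sqrt s} \mbox{ is non-increasing},\quad
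\Phi'\circ\Phi^{-1}\le 2J .
\end{equation}
Indeed, at $s=\Phi(x)$ the first two functions are the slopes $\Phi(x)/x$ and
$\sqrt{\Phi(x)}/x$, and the last claim reads
$(\sqrt\Phi)'(x)\le\sqrt{\Phi(x)}/x$.

\begin{theorem}\label{th:line}
Let $\lambda\ge1$ and $R=\Phi^{-1}(\lambda)$. Every Lipschitz function
$f:\R\to[e^{-\lambda},1]$ satisfies
$$
U\Big(\int f\,d\mu\Big)\le\int\sqrt{U(f)^2+(30R)^2|f'|^2}\,d\mu .
$$
\end{theorem}

\begin{proof}
The argument calls on two short lemmas, which are proved right after it.
Let $a=\int f\,d\mu$ and let $m$ be a median of $f$. Markov's inequality gives
$m\le2a$. Since a median minimizes $c\mapsto\int|f-c|\,d\mu$, we also have
$\int|f-m|\,d\mu\le a$. For $u\in[e^{-\lambda},1]$ set
$$
r(u)=\log\Big(1+\frac{|u-m|}{a}\Big),\qquad
k(u)=\max\big(1,r(u)\big),\qquad
\sigma(u)=\frac{r(u)}{\sqrt{\lambda k(u)}}.
$$
From $a\ge e^{-\lambda}$ and $|u-m|\le1-e^{-\lambda}$ we get
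$r\le k\le\lambda$, hence $0\le\sigma\le1$. By the Cauchy--Schwarz inequality,
for $X\ge0$,
$$
\sqrt{U^2+X^2}\ge\sqrt{1-\sigma^2}\,U+\sigma X\ge U-\sigma^2U+\sigma X .
$$
It is therefore enough to show that
\begin{equation}\label{eq:goal}
\ent_\mu(f)+\int\sigma(f)^2U(f)\,d\mu\le30R\int\sigma(f)|f'|\,d\mu .
\end{equation}
We compare the three terms with $E=\int|f-m|\,r(f)\,d\mu$.

The first term is at most $2E$, by Lemma~\ref{lem:ent}.

The second term is at most $3E$. Indeed $U(u)\le\lambda u$,
$u\le|u-m|+2a$ and $a\,r(u)\le|u-m|$, so that
$$
\sigma^2U\le u\,r\min(1,r)\le\big(|u-m|+2ar\big)\,r\le3|u-m|\,r .
$$

For the right-hand side, let $q(u)=\min\{\mu(f>u),\mu(f<u)\}\le1/2$. This
equals $\mu(f>u)$ for $u>m$ and $\mu(f<u)$ for $u<m$. Consider a level $u$
with $q=q(u)>0$. Markov's inequality for $|f-m|$ gives $|u-m|/a\le1/q$, so
$r\le\log(1+1/q)\le2\log(1/q)$. As $1\le2\log2$, we even have
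$k\le2\log(1/q)$. The two monotonicity properties in \eqref{eq:J} now yield
$$
\sigma\,J\Big(\log\frac1q\Big)\ge\sigma\,J\Big(\frac k2\Big)
\ge\sigma\sqrt{\frac{k}{2\lambda}}\;J(\lambda)=\frac{r}{\sqrt2\,R}.
$$
Hence, by Lemma~\ref{lem:coarea},
$$
30R\int\sigma(f)|f'|\,d\mu\ge\frac{30}{2\sqrt2}\int r(u)q(u)\,du
\ge10\int r(u)q(u)\,du .
$$
Finally, $G(u)=|u-m|\,r(u)$ vanishes at $m$ and increases with $|u-m|$. It
satisfies $|G'|\le2r$, because $x/(1+x)\le\log(1+x)$. By Fubini's theorem,
$$
E=\int G(f)\,d\mu=\int|G'(u)|\,q(u)\,du\le2\int r(u)q(u)\,du .
$$
So the right-hand side of \eqref{eq:goal} is at least $5E$, and
\eqref{eq:goal} follows.
\end{proof}

\begin{lemma}\label{lem:ent}
Let $f$ be a bounded positive Borel function, $a=\int f\,d\mu$ and $m\ge0$.
Then
$$
\ent_\mu(f)\le2\int|f-m|\log\Big(1+\frac{|f-m|}a\Big)d\mu .
$$
\end{lemma}

\begin{proof}
The function $\ell(u)=2\log\frac{u+a}{2a}$ is concave, increasing and
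vanishes at $a$. Thus $\int\ell(f)\,d\mu\le0$ and $(m-a)\ell(m)\ge0$. Moreover
$\ell(u)\ge\log(u/a)$, since $u+a\ge2\sqrt{ua}$. Consequently
\begin{align*}
\ent_\mu(f)=\int f\log\frac fa\,d\mu
&\le\int f\,\ell(f)\,d\mu-m\int\ell(f)\,d\mu+(m-a)\ell(m)\\
&=\int(f-m)\big(\ell(f)-\ell(m)\big)\,d\mu .
\end{align*}
To conclude, note that
$|\ell(u)-\ell(m)|=2\log\big(1+\frac{|u-m|}{a+\min(u,m)}\big)$.
\end{proof}

The second lemma is a functional form of the isoperimetric inequality on the
line.

\begin{lemma}\label{lem:coarea}
Let $f:\R\to\R$ be Lipschitz and $q(u)=\min\{\mu(f>u),\mu(f<u)\}$. For every
bounded Borel function $\sigma\ge0$ on the range of $f$,
$$
\int\sigma(f)|f'|\,d\mu\ge
\frac12\int_{\{q>0\}}\sigma(u)\,q(u)\,J\Big(\log\frac1{q(u)}\Big)\,du .
$$
\end{lemma}

\begin{proof}
The function $\Lambda(y)=-\log\mu(\{|x|>y\})$ is an increasing $\mathcal C^1$
bijection of $\R^+$, with $\Lambda'=2\varphi e^{\Lambda}$. Equivalently,
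\begin{equation}\label{eq:hazard}
\frac1{\Lambda'(y)}=\int_0^\infty e^{\Phi(y)-\Phi(y+z)}\,dz .
\end{equation}
As $\Phi$ is convex, this shows that $\Lambda'$ is non-decreasing. In
particular $e^{\Lambda(y)-\Phi(y)}=\Lambda'(y)/\Lambda'(0)\ge1$, that is,
$y\le\Phi^{-1}(\Lambda(y))$. So for $y>0$,
$$
\Lambda'(y)\ge\frac{\Lambda(y)}y\ge J\big(\Lambda(y)\big).
$$

Fix $u$ with $q(u)>0$ and choose $y>0$ such that $e^{-\Lambda(y)}=q(u)$. Then
$f$ takes the value $u$ somewhere in $[-y,y]$. Otherwise $f-u$ would keep a
constant sign on a slightly larger interval, of measure greater than
$1-q(u)$, contrary to the definition of $q(u)$. Since $\varphi$ is even and
decreases on $\R^+$,
$$
\sum_{x;\ f(x)=u}\varphi(x)\ge\varphi(y)=\frac12\,q(u)\Lambda'(y)
\ge\frac12\,q(u)\,J\Big(\log\frac1{q(u)}\Big).
$$
It remains to insert this bound in the change of variables formula for
Lipschitz functions on the line \cite[3.2.3]{Fed},
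\[
\int\sigma(f(x))\,|f'(x)|\,\varphi(x)\,dx
=\int\sigma(u)\sum_{x;\ f(x)=u}\varphi(x)\,du . \qedhere
\]
\end{proof}

\section{Tensorization}\label{S3}

We now pass to product measures. The induction is that of \cite{Bob,BH}. We
write it out to show that it respects the constraint on the values of $f$.

\begin{proposition}\label{prop:tens}
Let $\lambda\ge1$, $C=30\,\Phi^{-1}(\lambda)$ and $n\ge1$. Then
\eqref{eq:bob} holds for $\nu=\mu^n$ and every Lipschitz function
$f:\R^n\to[e^{-\lambda},1]$.
\end{proposition}

\begin{proof}
The case $n=1$ is Theorem~\ref{th:line}. Assume the result for $n$, and let
$f(x,y)$ be Lipschitz on $\R^n\times\R$ with values in $[e^{-\lambda},1]$. The
function $F(y)=\int f(x,y)\,d\mu^n(x)$ is Lipschitz and takes its values in
the same interval. For almost every $y$, the induction hypothesis and
dominated convergence give
$$
0\le U(F)\le\int\sqrt{U(f)^2+C^2|\nabla_xf|^2}\,d\mu^n(x),
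\qquad
|F'|\le\int|\partial_yf|\,d\mu^n(x).
$$
The norm of an $\R^2$-valued integral is at most the integral of the norm, so
$$
\sqrt{U(F)^2+C^2|F'|^2}\le
\int\sqrt{U(f)^2+C^2|\nabla_xf|^2+C^2|\partial_yf|^2}\,d\mu^n(x).
$$
Integrate with respect to $d\mu(y)$ and apply Theorem~\ref{th:line} to $F$.
\end{proof}

Since $\sqrt{U^2+X^2}\le U+X$ for $U,X\ge0$, we obtain an $L^1$ logarithmic
Sobolev inequality.

\begin{corollary}\label{cor:ent}
For all $n\ge1$, $\lambda\ge1$ and every Lipschitz function
$f:\R^n\to[e^{-\lambda},1]$,
$$
\ent_{\mu^n}(f)\le30\,\Phi^{-1}(\lambda)\int|\nabla f|\,d\mu^n .
$$
\end{corollary}

\section{Isoperimetric profile of the products}\label{S4}

The theorem of \cite{BCR07} follows by applying Corollary~\ref{cor:ent} to
approximations of a function with two values.

\begin{theorem}\label{th:main}
Let $\Phi:\R^+\to\R^+$ be increasing and convex, with $\Phi(0)=0$ and
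$\sqrt\Phi$ concave. Let $n\ge1$, let $A\subset\R^n$ be a Borel set, and
suppose that $t=\min\big(\mu_\Phi^n(A),1-\mu_\Phi^n(A)\big)>0$. Then
\begin{equation}\label{eq:main}
(\mu_\Phi^n)_s(\partial A)\ge
\frac1{240}\,\frac{t\log(1/t)}{\Phi^{-1}\big(\log(1/t)\big)} .
\end{equation}
In particular $I_{\mu_\Phi^\infty}\ge\frac1{480}L_\Phi$ on $[0,1]$.
\end{theorem}

\begin{proof}
We may assume that $(\mu^n)_s(\partial A)$ is finite, which forces
$\mu^n(\overline A\setminus A)=0$. Let $g_h(x)=\min\big(1,d(x,A)/h\big)$ if
$\mu^n(A)>1/2$, and let $g_h$ be one minus this function otherwise. As
$h\to0$, $g_h$ tends almost everywhere to the indicator of a set of measure
$t$. It is $(1/h)$-Lipschitz, and it attains its maximum or its minimum at
every point outside $A_h\setminus A$. Therefore
$\int|\nabla g_h|\,d\mu^n\le\mu^n(A_h\setminus A)/h$.

Put $s=\log(1/t)\ge\log 2$. Apply Corollary~\ref{cor:ent} with
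$\lambda=2s\ge1$ to the function $t^2+(1-t^2)g_h$, and let $h\to0$. Since
$U(1)=0$, we get
$$
U\big((1-t^2)t+t^2\big)-(1-t)\,U(t^2)
\le30\,\Phi^{-1}(2s)\,(\mu^n)_s(\partial A).
$$
By concavity of $U$ the first term is at least $(1-t^2)U(t)$, while
$U(t^2)=2t\,U(t)$. So the left-hand side is at least $(1-t)^2U(t)\ge ts/4$.
As $\Phi^{-1}(2s)\le2\Phi^{-1}(s)$, this proves \eqref{eq:main}. The last
assertion follows because $tJ(s)\ge L_\Phi(t)/2$ by \eqref{eq:J}.
\end{proof}

\begin{remark}
Coordinate half-spaces attain \eqref{eq:main} up to a universal factor. Let
$\mu([y,\infty))=t\le1/2$, $s=\log(1/t)$ and $\rho=\Phi^{-1}(s)$. In the
notation of the proof of Lemma~\ref{lem:coarea}, $\Phi(y)\le\Lambda(y)\le s$,
so $y\le\rho$ and $\varphi(y)=t\Lambda'(y)\le t\Lambda'(\rho)$. For
$0\le z\le\rho$ the concavity of $\sqrt\Phi$ gives
$\Phi(\rho+z)\le s(1+z/\rho)^2\le s+3zJ(s)$. By \eqref{eq:hazard},
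$$
\frac1{\Lambda'(\rho)}\ge\frac{1-e^{-3s}}{3J(s)}\ge\frac1{4J(s)} .
$$
Thus coordinate half-spaces of measure $t$ or $1-t$ have boundary measure at
most $4tJ(s)$, and
$I_{\mu_\Phi}\ge I_{\mu_\Phi^\infty}\ge I_{\mu_\Phi}/960$ for every $\Phi$
satisfying \eqref{eq:H}.
\end{remark}

\begin{example}
For $\Phi(x)=x^p$ with $1\le p\le2$, inequality \eqref{eq:main} reads
$$
(\mu_\Phi^n)_s(\partial A)\ge\frac{t}{240}\Big(\log\frac1t\Big)^{1-\frac1p},
$$
which is the isoperimetric inequality of \cite{BCR06}. The cases $p=1$ and
$p=2$ give back, up to the value of the constant, the Bobkov--Houdr\'e
inequality for the exponential measure and the Gaussian isoperimetric
inequality.
\end{example}

\end{document}
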